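\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,enumerate,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{A short classification of transitive pseudo-hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Glasby, Popiel and Praeger showed that a pseudo-hyperoval with an irreducible transitive group comes, by field reduction, from the regular hyperoval of $\PG(2,2)$ or $\PG(2,4)$ or from the Lunelli--Sce hyperoval of $\PG(2,16)$.
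Their proof depends on the classification of finite simple groups and on a computer classification of small pseudo-ovals.
We give a short proof that depends on neither, and that does not require the group to be irreducible.
\end{abstract}

\maketitle

\section{Introduction and results} \label{intro}

A {\em generalised quadrangle} is an incidence structure of points and lines whose incidence graph has girth $8$ and diameter $4$; it is {\em thick} if all vertices of this graph have degree at least $3$.
One source of finite examples is the following.
A {\em pseudo-hyperoval} of $\PG(3n-1,2^f)$ is a family $\cO$ of $2^{nf}+2$ subspaces of the underlying vector space $V$, each of vector dimension $n$, such that $V$ is the direct sum of any three of them.
The vectors of $V$ and the cosets of the members of $\cO$ are then the points and lines of a generalised quadrangle.
By a theorem of De Winter and K.~Thas~\cite{DWT}, this construction accounts for all finite thick generalised quadrangles with an abelian group of automorphisms acting regularly on points.
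When $n=1$, the family $\cO$ is a {\em hyperoval} and the quadrangle is denoted by $T_2^*(\cO)$.

Restricting scalars, or {\em field reduction}, turns a hyperoval of $\PG(2,2^{nf})$ into a pseudo-hyperoval of $\PG(3n-1,2^f)$, and the pseudo-hyperovals so obtained are called {\em elementary}.
We call $\cO$ {\em transitive} if some group of collineations permutes its members transitively.
Korchm\'aros~\cite{Korch} determined the transitive hyperovals, and Bamberg, Glasby, Popiel and Praeger~\cite{BGPP} extended his theorem to pseudo-hyperovals under the assumption that the group is irreducible.
The purpose of this paper is to prove their theorem directly from the definition, and without that assumption.
The first step is a bound on $nf$.

\begin{proposition} \label{bound}
If $\PG(3n-1,2^f)$ has a transitive pseudo-hyperoval, then $nf\le4$.
\end{proposition}

The proof, in Section~\ref{sec2}, takes a few lines.
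We borrow from~\cite{BGPP} the idea of considering a primitive prime divisor of $2^{2nf-2}-1$.
There it leads to a case analysis of the linear groups listed by Guralnick, Penttila, Praeger and Saxl~\cite{GPPS} and by Bamberg and Penttila~\cite{BP}, and hence to the classification of finite simple groups.
We observe instead that a single element belonging to this prime would fix too many vectors.

For $nf\le4$, the proof in~\cite{BGPP} quotes Korchm\'aros' theorem and the classification of the pseudo-ovals of order at most $16$.
In order $16$ the latter is a computer-based result; see Steinke~\cite{Steinke} and Monzillo, Penttila and Siciliano~\cite{MPS}.
We treat these cases by hand.
The next statement is known~\cite{BGPP,MPS}, and a computer-free treatment of the pseudo-ovals of order $8$ is given in~\cite{MPS}.
We include a brief proof in Section~\ref{sec3}.
The {\em regular hyperoval} of $\PG(2,q)$ consists of $(0,1,0)$, $(0,0,1)$ and the points $(1,t,t^2)$, $t\in\F_q$.

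\begin{proposition} \label{small}
Let $\cO$ be a pseudo-hyperoval of $\PG(3n-1,2^f)$, where $nf\le3$.
Then $\cO$ is elementary.
It comes from the regular hyperoval if $nf\le2$, and it is not transitive if $nf=3$.
\end{proposition}

In Section~\ref{sec4} we show that when $nf=4$, a Sylow $3$-subgroup of the stabiliser already determines a transitive pseudo-hyperoval.
This yields the main theorem of~\cite{BGPP} in the following stronger form.

\begin{theorem} \label{mainthm}
Let $\cO$ be a transitive pseudo-hyperoval of $\PG(3n-1,2^f)$.
Then $nf\in\{1,2,4\}$, and $\cO$ is obtained by field reduction from
\begin{enumerate}[{\rm (i)}]
\item the regular hyperoval of $\PG(2,2^{nf})$, if $nf\le2$;
\item the Lunelli--Sce hyperoval of $\PG(2,16)$, if $nf=4$.
\end{enumerate}
\end{theorem}

Apart from textbook algebra, the proof uses two facts.
One is Zsigmondy's theorem~\cite{Zsig}: for each integer $e>6$ there is a prime modulo which $2$ has order $e$.
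The other is that the Lunelli--Sce hyperoval is transitive (Hall~\cite{Hall}; for a computer-free account, see Brown and Cherowitzo~\cite{BC}).
The second fact serves only to put a name to the unique example that we find for $nf=4$.

Since irreducibility is no longer needed, point-primitivity can be dropped from the application to generalised quadrangles in~\cite{BGPP}.
The deduction is given in Section~\ref{sec5}.

\begin{corollary} \label{maincor}
Suppose that a line-transitive automorphism group of a finite thick generalised quadrangle $\cQ$ has an abelian normal subgroup that is regular on points.
Then $\cQ\cong T_2^*(\cH)$, with $\cH$ the regular hyperoval of $\PG(2,4)$ or the Lunelli--Sce hyperoval of $\PG(2,16)$.
\end{corollary}

\section{Proof of Proposition~\ref{bound}} \label{sec2}

The following notation is used throughout.
Put $m:=nf$ and regard $V$ as a $3m$-dimensional space over $\F_2$, so that $\cO$ has $2^m+2$ members, each of dimension $m$.
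Let $G$ be the stabiliser of $\cO$ in $\GL(3m,2)$, acting on the left.
Collineations are induced by semilinear maps, and these are $\F_2$-linear.
So if $\cO$ is transitive, then $G$ is transitive on $\cO$.

\begin{lemma} \label{rank}
Let $g\in G$, and suppose that $U$, $gU$, $g^2U$ are distinct for some $U\in\cO$.
Then $g-1$ has rank at least $2m$.
If moreover $g^3=1$, then $g$ fixes exactly $2^m$ vectors.
\end{lemma}

\begin{proof}
We have $V=U\oplus gU\oplus g^2U$.
For $u,v\in U$, the vector
\[
(g-1)(u+gv)=-u+g(u-v)+g^2v
\]
is therefore zero only when $u=v=0$.
So $g-1$ is injective on $U\oplus gU$.
If $g^3=1$, then the fixed vectors are those of the form $u+gu+g^2u$ with $u\in U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
Suppose that $m\ge5$, and let $r$ be a prime modulo which $2$ has order $e:=2m-2$.
Then $r$ divides $2^{m-1}+1=|\cO|/2$.
As $G$ is transitive, some $g\in G$ of $r$-power order acts nontrivially on $\cO$.
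Since $r$ is odd, Lemma~\ref{rank} shows that the rank $d$ of $g-1$ is at least $2m$.
The number of vectors moved by $g$ is $2^{3m-d}(2^d-1)$, and it is a multiple of $r$, so $e$ divides $d$.
This is impossible, because
\[
e<2m\le d\le 3m<2e. \qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{small}} \label{sec3}

We first set up the usual coordinates.
Given three members of $\cO$, we may write $V=X\oplus X\oplus X$ with these members as the summands.
For endomorphisms $R,S,T$ of $X$, put
\[
[R,S,T]:=\{(Rx,Sx,Tx)\mid x\in X\}.
\]
Every other member meets the sum of any two summands trivially.
The other members therefore have the form $[1,A_k,B_k]$, $1\le k\le 2^m-1$, with $A_k,B_k\in\GL(X)$.
The next two lemmas are standard (compare \cite[Theorem~2.4]{DWT} and \cite[Section~1]{MPS}).

\begin{lemma} \label{sharp}
Each of the families $(A_k)$, $(B_k)$, $(B_kA_k^{-1})$ is sharply transitive on $X\setminus\{0\}$; that is, its elements send any given nonzero vector to each nonzero vector exactly once.
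\end{lemma}

\begin{proof}
If $A_kx=A_lx$ with $k\ne l$, then $(x,A_kx,B_kx)-(x,A_lx,B_lx)$ lies in the third summand.
The sum of three members is direct, so $x=0$.
This proves the claim for $(A_k)$, and the other two claims follow by permuting the coordinates.
\end{proof}

Let $K$ be the ring of endomorphisms of $V$ that map each member of $\cO$ into itself.
It contains the original scalar field $\F_{2^f}$ and is normalised by $G$, and its unit group $K^\times$ is the kernel of the action of $G$ on $\cO$.

\begin{lemma} \label{kernel}
The ring $K$ is isomorphic to a subfield of $\F_{2^m}$.
If $|K|=2^m$, then $\cO$ is elementary.
\end{lemma}

\begin{proof}
Choose coordinates with $A_1=B_1=1$.
An element of $K$ then applies the same endomorphism $\kappa$ of $X$ to all three coordinates, and $\kappa$ commutes with every $A_k$.
By Lemma~\ref{sharp}, $\ker\kappa$ is $0$ or $X$.
So $K$ is a finite division ring, and hence a field.
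Both assertions follow because each member of $\cO$ is a $K$-space of size $2^m$.
\end{proof}

The case $m=3$ of the following lemma is the classical fact that translation planes of order $8$ are Desarguesian.

\begin{lemma} \label{cyclic}
Let $m\le3$, and let $\Sigma\subseteq\GL(m,2)$ contain $1$ and be sharply transitive on nonzero vectors.
Then $\Sigma$ is a cyclic group of order $2^m-1$.
\end{lemma}

\begin{proof}
We may assume that $m\in\{2,3\}$.
For distinct $S,T\in\Sigma$, the characteristic polynomial of $ST^{-1}$ has no root in $\F_2$ and so is irreducible.
Thus $ST^{-1}$ has order $2^m-1$.
This settles the case $m=2$, as $\GL(2,2)$ has just two elements of order $3$.

For $m=3$ we use the isomorphism $\GL(3,2)\cong\PSL(2,7)$.
Fix a nonzero vector $v$ in each $1$-space of $\F_7^2$.
Every element of order $7$ is represented by a unique transvection $t_{c,v}\colon x\mapsto x+c\det(x,v)v$, with $c\in\F_7^\times$, and we have
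\[
\operatorname{tr}(t_{c,v}\,t_{d,w}^{-1})=2+cd\det(v,w)^2 .
\]
If $t_{c,v}$ and $t_{d,w}$ represent elements of $\Sigma$ and $v\ne w$, then this trace is $\pm2$, so $cd\det(v,w)^2=-4$.
As $-4$ is a nonsquare in $\F_7$, exactly one of $c,d$ is a square.
Hence at most two vectors $v$ occur among the six nonidentity elements of $\Sigma$.
If two occurred, then $c$ and $d$ would determine each other, leaving room for only two such elements.
So only one occurs, and $\Sigma$ is a subgroup of order $7$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Take $A_1=B_1=1$.
By Lemma~\ref{cyclic}, the three families in Lemma~\ref{sharp} are cyclic groups of order $2^m-1$.
We claim that the first two coincide, which is clear if $m\le2$.
If $m=3$, let $p$ be the point of $\PG(1,7)$ fixed by the third group.
Then $A_k^{-1}p=B_k^{-1}p$ for all $k$, so the first two groups have an orbit in common.
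A subgroup of order $7$ of $\PSL(2,7)$ has orbits of lengths $1$ and $7$ and is determined by either of them, so the claim holds.

This common cyclic group, acting on all three coordinates, preserves every member of $\cO$.
Hence $|K|=2^m$ and $\cO$ is elementary.
If $m\le2$, then $B_k=A_k^2$ for all $k$, because $B_k\notin\{1,A_k\}$ for $k\ne1$; so the hyperoval is regular.
If $m=3$, then $G$ normalises $K\cong\F_8$ and so lies in $\Gamma\mathrm{L}(3,8)$.
This group has order $3\cdot 8^3\cdot7\cdot63\cdot511$, which is prime to $5$, so $G$ is not transitive on the ten members of $\cO$.
\end{proof}

\section{Completing the proof of Theorem~\ref{mainthm}: the case \texorpdfstring{$nf=4$}{nf=4}} \label{sec4}

Suppose that $m=4$ and that $G$ is transitive on the $18$ members of $\cO$.
Let $P$ be a Sylow $3$-subgroup of $G$.
Each $P$-orbit on $\cO$ has length a power of $3$ divisible by $9$, so there are two orbits, both of length $9$.
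The kernel $Z:=P\cap K^\times$ of this action has order $1$ or $3$, by Lemma~\ref{kernel}.

\subsection{The Sylow subgroup}

\begin{lemma} \label{centre}
The group $Z$ has order $3$ and lies in every subgroup of $P$ of order $9$.
\end{lemma}

\begin{proof}
It suffices to rule out a subgroup $E\le P$ of order $9$ with $E\cap Z=1$.
By Lemma~\ref{rank}, each element of order $3$ in $E$ would fix exactly $16$ of the $4096$ vectors.
If $E$ is cyclic, then it has $(4096-16)/9$ regular orbits on $V$.
Otherwise, by the orbit-counting lemma, it has $(4096+8\cdot16)/9$ orbits on $V$.
Neither number is an integer.
\end{proof}

Being normal of order $3$, the subgroup $Z$ is central in $P$.
We identify the subfield $Z\cup\{0\}$ of $K$ with $\F_4$, and work over this field from now on.
Thus $P$ acts linearly, $\dim V=6$, and the members of $\cO$ have dimension $2$.
The next proof adapts the product argument behind Segre's lemma of tangents~\cite{Segre}.

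\begin{lemma} \label{exponent}
The group $P$ has exponent $3$.
\end{lemma}

\begin{proof}
Suppose that $g\in P$ has order $9$.
By Lemma~\ref{centre}, $g^3$ is a scalar $\mu\ne1$.
All cycles of $g$ on nonzero vectors then have length $9$, and as $9\nmid15$, no member of $\cO$ is fixed by $g$.
Take $X\in\cO$, and write $(x,y,z)$ for $x+gy+g^2z$, where $x,y,z\in X$.
Then $g(x,y,z)=(\mu z,x,y)$, and the fifteen members $[1,A_k,B_k]$ fall into five cycles of the form
\[
[1,A,B],\qquad [\mu B,1,A],\qquad [\mu A,\mu B,1].
\]
The three maps $A_k$ belonging to this cycle are $A$, $\mu^{-1}B^{-1}$ and $BA^{-1}$.

Let $x_1,\dots,x_5$ span the five $1$-spaces of $X$.
Define $\nu(\alpha x_i):=\alpha$ for $\alpha\in\F_4^\times$, and
\[
\tau(T):=\prod_{i=1}^5\nu(Tx_i)\qquad\text{for } T\in\GL(X).
\]
Since each $T$ permutes the $1$-spaces, $\tau$ is a homomorphism to $\F_4^\times$, and $\tau(\mu)=\mu^5$.
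Each cycle therefore contributes $\mu^{-5}$ to $\prod_k\tau(A_k)$, and so this product is $\mu^{-25}\ne1$.
On the other hand, Lemma~\ref{sharp} gives
\[
\prod_k\tau(A_k)=\prod_{i=1}^5\prod_{x\ne0}\nu(x)=1,
\]
because the three elements of $\F_4^\times$ have product $1$.
This is a contradiction.
\end{proof}

Let $E$ be a normal subgroup of $P$ of order $9$.
It is its own centraliser in $P$, since otherwise $P$ would contain an elementary abelian group of order $27$, and hence a subgroup of order $9$ not containing $Z$.
So $P/E$ embeds in $\GL(2,3)$, and $|P|\le27$.
As $P/Z$ has orbits of length $9$, it follows that $P$ is nonabelian of order $27$ and that $P/Z$ is regular on both orbits.
In particular,
\begin{equation} \label{free}
V=U\oplus gU\oplus g^2U\qquad\text{for all } U\in\cO \text{ and } g\in P\setminus Z.
\end{equation}

Choose noncommuting $a,b\in P$.
Since $P/Z$ is abelian, $ab=\omega ba$ for a generator $\omega$ of $\F_4^\times$.
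We now change coordinates, letting $X$ be the fixed space of $a$, which has dimension $2$ by Lemma~\ref{rank}.
The element $a$ acts on $X$, $bX$, $b^2X$ as $1$, $\omega$, $\omega^2$, so $V$ is the direct sum of these spaces.
Writing $(x,y,z)$ for $x+by+b^2z$, we have
\[
a(x,y,z)=(x,\omega y,\omega^2z),\qquad b(x,y,z)=(z,x,y).
\]
We keep the notation $[R,S,T]$, although the three summands are no longer members of $\cO$.

\subsection{The two orbits}

\begin{lemma} \label{reps}
The two $P$-orbits on $\cO$ have representatives $[1,1,A]$ and $[1,1,B]$, where $A$ and $B$ have no eigenvalue in $\F_4$ and $A+B$ is invertible.
\end{lemma}

\begin{proof}
Let $U\in\cO$.
For nonzero $\lambda\in\F_4^3$, define a surjection $\pi_\lambda\colon V\to X$ by $\pi_\lambda(x,y,z):=\lambda_1x+\lambda_2y+\lambda_3z$.
Call the number of nonzero entries of $\lambda$ its {\em weight}.
If the weight is $1$ or $3$, then $\pi_\lambda g$ is a scalar multiple of $\pi_\lambda$ for some $g\in P\setminus Z$: take $g=a$ in the first case, and $g=a^ib$ with $\omega^i\lambda_1\lambda_2\lambda_3=1$ in the second.
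Applying $\pi_\lambda$ to~\eqref{free} then gives $\pi_\lambda(U)=X$.
Hence
\begin{equation} \label{bij}
\pi_\lambda|_U \text{ is bijective whenever $\lambda$ has weight $1$ or $3$.}
\end{equation}

We claim that $\pi_\lambda(U)=0$ for some $\lambda$ of weight $2$.
Any three vectors of $X$ are dependent, so each of the five $1$-spaces of $U$ is killed by some $\pi_\lambda$, and by~\eqref{bij} this $\lambda$ has weight $2$.
If the claim fails, we obtain in this way five distinct points of $\PG(2,4)$, each of one of the types
\[
(0,1,\alpha),\qquad(\beta,0,1),\qquad(1,\gamma,0),\qquad\text{where }\alpha,\beta,\gamma\in\F_4^\times.
\]
Three of the five are collinear.
This is clear if three have the same type.
Otherwise we have, say, two values of $\alpha$, two of $\beta$ and one of $\gamma$.
As $|\F_4^\times|=3$, some choice among them satisfies $\alpha\beta\gamma=1$, which is the condition for collinearity.
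The quadratic form $\lambda\mapsto\det(\pi_\lambda|_U)$, computed in fixed bases of $U$ and $X$, thus vanishes at three points of a line, and hence at all five.
But a line has at most three points of weight $2$, contradicting~\eqref{bij}.
This proves the claim.

The formulae for $a$ and $b$ show that $P$ is transitive on the nine subspaces $\ker\pi_\lambda$ with $\lambda$ of weight $2$.
So each $P$-orbit on $\cO$ has a member inside $\ker\pi_{(1,1,0)}$.
By~\eqref{bij} with $\lambda=(1,0,0)$, these members have the form $[1,1,A]$ and $[1,1,B]$.
They meet trivially, so $A+B$ is invertible.
Finally, every $c\in\F_4$ is a sum $\alpha+\beta$ of two nonzero elements, and~\eqref{bij} with $\lambda=(\alpha,\beta,1)$ shows that $A+c$ and $B+c$ are invertible.
\end{proof}

Applying $P$ to these representatives, we find that the members of $\cO$ are
\begin{equation} \label{list}
[\alpha,\alpha^2,C],\qquad[\alpha,C,\alpha^2],\qquad[C,\alpha,\alpha^2],\qquad\text{where }\alpha\in\F_4^\times,\ C\in\{A,B\}.
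\end{equation}
We do not yet know that $A$ and $B$ commute.

\begin{lemma} \label{fourth}
We have $A=B^4$.
\end{lemma}

\begin{proof}
The map $(x,y,z)\mapsto(x+y,\,z+Ax)$ has kernel $[1,1,A]$, so the images of the other members meet pairwise trivially.
When $R+S$ is invertible, the image of $[R,S,T]$ is the graph of $(T+AR)(R+S)^{-1}$, which we call its {\em slope}.
The sixteen members in~\eqref{list} other than $[1,1,A]$ and $[1,1,B]$ have the following slopes, where $\sigma_{\alpha,C}:=\alpha(A+\alpha)(C+\alpha)^{-1}$:
\[
\begin{array}{c|cccc}
\text{member}&[\omega,\omega^2,C]&[\omega^2,\omega,C]&[\alpha,C,\alpha^2]&[C,\alpha,\alpha^2]\\ \hline
\text{slope}&C+\omega A&C+\omega A+A&\sigma_{\alpha,C}&\sigma_{\alpha,C}+A
\end{array}
\]
Fix a nonzero $x\in X$.
The sixteen slopes send $x$ to distinct vectors, so the eight maps $C+\omega A$ and $\sigma_{\alpha,C}$ send $x$ to representatives of the eight cosets of $\{0,Ax\}$ in $X$.
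The elements of an elementary abelian group of order $8$ have sum zero.
Hence the sum $D$ of these eight maps satisfies
\begin{equation} \label{sum}
Dx\in\{0,Ax\}\qquad\text{for all } x\in X.
\end{equation}

Now $\sigma_{\alpha,C}=\alpha+(A+C)\,\alpha(C+\alpha)^{-1}$.
Summing over $\alpha\in\F_4^\times$, and using $\sum_\alpha\alpha=0$ and the partial fraction identity $\sum_\alpha\alpha/(t+\alpha)=1/(t^3+1)$, we obtain
\[
D=\sum_{C\in\{A,B\}}\bigl(C+\omega A+(A+C)(C^3+1)^{-1}\bigr)=(A+B)B^3(B^3+1)^{-1}.
\]
This is invertible, so~\eqref{sum} forces $D=A$.
Thus $(A+B)B^3=A(B^3+1)$, that is, $B^4=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Propositions~\ref{bound} and~\ref{small}, we may assume that $m=4$ and use the notation above.
As $B$ has no eigenvalue in $\F_4$, the ring $\F_4[B]$ is a field of order $16$, and it contains $A$ by Lemma~\ref{fourth}.
Acting on all three coordinates, this field preserves every subspace in~\eqref{list}, and so it equals $K$.
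Thus $\cO$ is obtained by field reduction from a hyperoval of $\PG(2,16)$, which by~\eqref{list} is
\[
\cH(B):=\bigl\{\langle(x,y,z)\rangle \bigm| \text{two of $x,y,z$ lie in $\F_4^\times$, and } xyz\in\{B,B^4\}\bigr\},
\]
with $B\in\F_{16}\setminus\F_4$.
Multiplying one coordinate by $\omega$ takes $\cH(B)$ to $\cH(\omega B)$, so we may assume that $B$ has order $5$.
The four elements of order $5$ are conjugate under automorphisms of $\F_{16}$.
Hence all the sets $\cH(B)$ are equivalent under collineations.
The Lunelli--Sce hyperoval is transitive, so the argument with $(n,f)=(1,4)$ shows that it too is equivalent to $\cH(B)$.
\end{proof}

\begin{remark}
The configuration at which we have arrived is a familiar one.
The two orbits lie on the cubics $x^3+y^3+z^3=C^2xyz$, $C\in\{B,B^4\}$, and the description of the Lunelli--Sce hyperoval by a pair of cubics is known; see~\cite{BC,Glynn}.
The extraspecial group of order $27$ also appears in the computations reported in the appendix to~\cite{BGPP}.
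\end{remark}

\section{Proof of Corollary~\ref{maincor}} \label{sec5}

We follow the reduction in~\cite{BGPP}.
Let $H$ be the line-transitive group and $N$ its point-regular abelian normal subgroup.
The theorem of De Winter and Thas~\cite{DWT}, in the form recalled in~\cite[Sections~2 and~5]{BGPP}, identifies $N$ with a vector space of characteristic $2$ carrying a pseudo-hyperoval $\cO$.
Under this identification the points of $\cQ$ are the vectors, the lines are the cosets of the members of $\cO$, and $N$ acts by translations.

Each $U\in\cO$ is a line of $\cQ$ whose stabiliser in $N$ is $U$ itself, and every line stabiliser in $N$ is a member of $\cO$.
Since $H$ is line-transitive, its conjugation action on $N$ therefore permutes $\cO$ transitively.
This action is $\F_2$-linear, so Theorem~\ref{mainthm} applies with $f=1$.
It gives $\cQ\cong T_2^*(\cH)$ for one of the three hyperovals $\cH$ listed there.
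The hyperoval of $\PG(2,2)$ gives lines with only two points, and is excluded because $\cQ$ is thick. \qed

\end{document}
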